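# Minimising hulls without inverse mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Fogagnolo and Mazzieri, on the existence of strictly outward minimising hulls in complete manifolds. One a priori radius bound covers both of their hypotheses. The proof uses only basic properties of the perimeter and Bishop's volume comparison, and no partial differential equation is solved. When $\mathrm{Ric}\ge0$, it needs only superlinear volume growth. We also give short proofs of their two further theorems, on $p$-capacities and on the isoperimetric constant.

## 1. Introduction

Let $(M,g)$ be a connected, complete, noncompact Riemannian manifold of dimension $n\ge2$. Fix $O\in M$ and write
$$r=d(O,\cdot),\qquad B_R=B(O,R),\qquad V(R)=|B_R|,\qquad V(x,s)=|B(x,s)|.$$
We write $P(E)$ for the perimeter of $E$, and $\operatorname{Int}E$ for its set of points of density one.

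Let $\Omega$ be a bounded open set of finite perimeter. We use the following notions from [FM].

- A *solution* of the least area problem with obstacle $\Omega$ minimises perimeter among bounded sets containing $\Omega$. A *maximal volume solution* has the largest volume among solutions.
- A bounded set $E$ of finite perimeter is *strictly outward minimising* if $P(F)>P(E)$ for every bounded $F\supset E$ with $|F\setminus E|>0$.
- If $E$ has least volume among the strictly outward minimising sets containing $\Omega$, then $\Omega^*=\operatorname{Int}E$ is the *strictly outward minimising hull* of $\Omega$.

The main theorem of Fogagnolo and Mazzieri [FM, Theorem 1.1] says that $\Omega^*$ exists, and is an open bounded maximal volume solution, under either of two hypotheses:

1. **(i)** $|\partial D|^n\ge C_{\rm iso}|D|^{n-1}$ for some $C_{\rm iso}>0$ and all smooth bounded sets $D$.
2. **(ii)** $\mathrm{Ric}\ge0$, and $C^{-1}R^b\le V(R)\le CR^b$ for large $R$, where $1<b\le n$.

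### Known proofs

Under (i), [FM] shows that minimisers are bounded by means of a differential inequality. Xu [Xu] weakened (i) to two conditions on the isoperimetric profile, and shortened the identification of the hull with the maximal volume solution. His conditions force $\inf_xV(x,1)>0$, which is not assumed in (ii).

The hard case is (ii). There [FM] uses a proper weak inverse mean curvature flow in the sense of Huisken and Ilmanen [HI]. Mari, Rigoli and Setti [MRS] construct this flow from gradient and decay estimates for $p$-Green kernels that are uniform as $p\to1$. A gap in the decay estimates was later found, and the existence theorem was recovered by Benatti, Mari, Rigoli, Setti and Xu [BMRSX]. I know of no earlier proof of case (ii) that avoids this theory.

### What is new

Define the isoperimetric constant of the ball $B_R$ by
$$I(R)=\inf\left\{\frac{P(F)^n}{|F|^{n-1}}:\ F\subset B_R,\ |F|>0\right\}.$$
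Here $P(F)$ is the full perimeter in $M$.

**Theorem A.** *Suppose that*
$$R^{n-1}I(R)\to\infty\quad\text{as }R\to\infty.\tag{$\star$}$$
*Then every bounded open set $\Omega$ of finite perimeter has a strictly outward minimising hull $\Omega^*$, and $\Omega^*$ is an open bounded maximal volume solution of the least area problem with obstacle $\Omega$.*

*Condition $(\star)$ holds under* (i). *It also holds if $\mathrm{Ric}\ge0$ and $V(R)/R\to\infty$, and in particular under* (ii).

This contains [FM, Theorem 1.1]. In case (ii) it removes both the upper volume bound and the power rate. The growth condition cannot be dropped, since hulls can fail to exist on the cylinder $\mathbb R\times S^{n-1}$.

The idea is to minimise perimeter inside a large ball, and then use the isoperimetric constant of the *smallest ball $B_\rho$ containing the minimiser*. This bounds $\rho^{n-1}I(\rho)$ by a multiple of $P(\Omega)$, whatever the size of the large ball. No global isoperimetric inequality, barrier or flow is needed.

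The two lemmas used are classical in substance, and both are proved in full. Sections 2 and 3 are the whole proof of Theorem A. Sections 4 and 5 are supplements, which prove Theorems 1.2 and 1.3 of [FM]. No result of [FM] is used.

### Standard facts

Inclusions are understood up to null sets, except in topological statements. We use the following facts about the perimeter [Mag, Chapters 12–13], which carry over to manifolds.

- **(P1)** Perimeter is lower semicontinuous in $L^1_{\rm loc}$. Subsets of a fixed ball with uniformly bounded perimeter form a precompact family in $L^1$.
- **(P2)** $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$.
- **(P3)** If $F$ is bounded and has finite perimeter, there are $f_j\in C_c^\infty(M;[0,1])$ with $f_j\to\chi_F$ in $L^1$ and a.e., and $\int|\nabla f_j|\to P(F)$. There are also smooth bounded sets whose volumes and perimeters converge to those of $F$.

Curvature enters through Bishop's comparison theorem [Ch, Chapter III]. For $y$ outside the cut locus of $x$, which is a null set, let $\gamma_{xy}:[0,1]\to M$ be the minimal geodesic from $x$ to $y$.

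- **(B)** If $\mathrm{Ric}\ge0$ and $0<t\le1$, the injective map $y\mapsto\gamma_{xy}(t)$ has Jacobian at least $t^n$. In particular $V(x,ts)\ge t^nV(x,s)$.

## 2. Condition $(\star)$ gives the hull

The first lemma is De Giorgi's differential inequality argument, which [FM] also uses in case (i).

**Lemma 1.** *Let $G$ have finite perimeter, let $u$ be $1$-Lipschitz, and put $G_t=G\cap\{u<t\}$. Suppose that $G_\ell\subset B_R$, and that*
$$|G_t|>0\quad\text{and}\quad P(G)\le P(G\setminus G_t)\qquad\text{for all }0<t<\ell.$$
*Then $|G_\ell|\ge I(R)\left(\frac{\ell}{2n}\right)^n$.*

*Proof.* The function $m(t)=|G_t|$ is nondecreasing. Let $t\in(0,\ell)$ be a point where it is differentiable, and let $\eta=\min\{1,(t-u)_+/h\}$. The product rule gives
$$|D(\eta\chi_G)|+|D((1-\eta)\chi_G)|\le|D\chi_G|+2\chi_G|\nabla\eta|\tag{1}$$
as measures. Also $\int_G|\nabla\eta|\le(m(t)-m(t-h))/h$. Integrate (1) and let $h\downarrow0$. By lower semicontinuity,
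$$P(G_t)+P(G\setminus G_t)\le P(G)+2m'(t).$$
The hypotheses now give
$$I(R)^{1/n}m(t)^{(n-1)/n}\le P(G_t)\le2m'(t).$$
So the nondecreasing function $m^{1/n}$ has derivative at least $I(R)^{1/n}/(2n)$ a.e. on $(0,\ell)$. Integrating proves the lemma. ∎

Assume $(\star)$. Since $I$ is nonincreasing, $I(R)>0$ for every $R$.

**Step 1: the radius bound.** Fix $a$ with $\Omega\subset B_a$. Choose $R_0\ge2a$ such that
$$I(R)\left(\frac R{4n}\right)^{n-1}>P(\Omega)\qquad\text{for all }R\ge R_0.$$
For $k\ge R_0$, let $E$ be any minimiser of perimeter subject to $\Omega\subset E\subset B_k$. Minimisers exist by (P1). Let $\rho$ be the essential supremum of $r$ on $E$, so that $E\subset B_\rho$. We claim that $\rho\le R_0$.

Suppose $\rho>R_0$. For $0<t<\rho/2$, the set $E\cap\{r>\rho-t\}$ has positive volume and does not meet $\Omega$. Removing it from $E$ therefore cannot decrease the perimeter. Lemma 1, with $G=E$, $u=\rho-r$ and $\ell=\rho/2$, gives $|E|\ge I(\rho)\left(\frac\rho{4n}\right)^n$. Hence
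$$P(\Omega)\ge P(E)\ge I(\rho)^{1/n}|E|^{(n-1)/n}\ge I(\rho)\left(\frac\rho{4n}\right)^{n-1},$$
contrary to the choice of $R_0$.

So all these minimisers lie in $B_{R_0}$, and the minimum value does not depend on $k\ge R_0$. Every bounded set lies in some $B_k$, so these minimisers are exactly the solutions of the least area problem. By (P1) they form a compact family in $L^1$. Let $E$ be one of maximal volume.

**Step 2: $E$ gives the hull.** We argue as in [Xu]. A bounded set $F\supset E$ with $P(F)\le P(E)$ is again a solution, so $|F\setminus E|=0$ by maximality. Thus $E$ is strictly outward minimising.

Let $U\supset\Omega$ be any strictly outward minimising set. Since $E$ is a solution, $P(E\cap U)\ge P(E)$. By (P2), $P(E\cup U)\le P(U)$, which forces $E\subset U$. So $E$ is, up to null sets, the unique such set of least volume, and $\Omega^*=\operatorname{Int}E$.

The set $\Omega^*$ agrees with $E$ a.e. and lies in $\overline{B_{R_0}}$. It contains every point of $\Omega$, because $\Omega$ is open. Hence it is a bounded maximal volume solution.

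**Step 3: $\Omega^*$ is open.** Suppose that $|B(x,t)\setminus E|>0$ for all $t>0$. Since $P(E)\le P(E\cup B(x,t))$, Lemma 1 applies to $G=M\setminus E$ and $u=d(x,\cdot)$. It gives
$$|B(x,\ell)\setminus E|\ge I(r(x)+1)\left(\frac{\ell}{2n}\right)^n\qquad\text{for }0<\ell\le1,$$
so $x\notin\operatorname{Int}E$. Thus each point of $\operatorname{Int}E$ is the centre of a ball contained a.e. in $E$. Every point of that ball belongs to $\operatorname{Int}E$.

This proves the first part of Theorem A.

## 3. Both hypotheses give $(\star)$

Under (i), (P3) gives $I(R)\ge C_{\rm iso}$, and $(\star)$ follows.

When $\mathrm{Ric}\ge0$ we need a known local isoperimetric inequality (see [SC]). We prove it by the averaging method of Coulhon and Saloff-Coste [CS], halving geodesics as in the segment inequality of [CC].

**Lemma 2.** *If $\mathrm{Ric}\ge0$, then $I(R)\ge c_nV(R)/R^n$ for all $R>0$, where $c_n=4^{-n(2n+1)}$.*

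*Proof.* Let $f\in C_c^\infty(M)$ and $s>0$, and put $h(z)=|\nabla f|(z)/V(z,s)$. If $d(x,z)<s$, then $V(z,s)\le V(x,2s)\le2^nV(x,s)$. So for a.e. pair $(x,y)$ with $d(x,y)<s$,
$$\frac{|f(x)-f(y)|}{V(x,s)}\le2^ns\int_0^1h(\gamma_{xy}(t))\,dt.$$
For $t\ge\frac12$, fix $x$ and substitute $z=\gamma_{xy}(t)$. By (B) and Fubini's theorem,
$$\iint_{d(x,y)<s}h(\gamma_{xy}(t))\,dy\,dx\le2^n\iint_{d(x,z)<s}h(z)\,dz\,dx=2^n\int|\nabla f|.$$
Exchanging $x$ and $y$ gives the same bound for $t\le\frac12$. Therefore
$$\iint_{d(x,y)<s}\frac{|f(x)-f(y)|}{V(x,s)}\,dy\,dx\le4^ns\int|\nabla f|.$$
Now let $F\subset B_R$ have positive volume and finite perimeter. By (P3) and Fatou's lemma,
$$\int_F\frac{|B(x,s)\setminus F|}{V(x,s)}\,dx\le4^ns\,P(F).\tag{2}$$

We choose $s$ so that the balls $B(x,s)$ have definitely more volume than $F$. Take a point $q$ with $r(q)=2R$. Then $B(q,R)\subset B_{3R}\setminus B_R$ and $B_R\subset B(q,3R)$. So (B) gives $V(3R)\ge(1+3^{-n})V(R)$. Put
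$$s=4R\left(\frac{|F|}{V(R)}\right)^{1/n}\le4R.$$
For $x\in B_R$ we have $B_{3R}\subset B(x,4R)$, and hence
$$V(x,s)\ge\frac{|F|}{V(R)}\,V(x,4R)\ge(1+3^{-n})|F|.$$
The integrand in (2) is therefore at least $1/(3^n+1)\ge4^{-n}$. Thus $|F|\le4^{2n}sP(F)$, and substituting the value of $s$ proves the lemma. ∎

Lemma 2 gives $R^{n-1}I(R)\ge c_nV(R)/R$. **This completes the proof of Theorem A.** ∎

## 4. The limit of the $p$-capacities

Call $f\in C_c^\infty(M)$ *admissible* if $f\ge\chi_\Omega$. Let $\operatorname{Cap}_p(\Omega)$ be the infimum of $\int|\nabla f|^p$ over admissible $f$. The next result contains [FM, Theorem 1.2].

**Theorem B.** *Assume either* (i), *or that $\mathrm{Ric}\ge0$ and $V(R)\ge cR^b$ for large $R$, with $c>0$ and $b>1$. If $\Omega$ is a bounded open set with $C^1$ boundary, then*
$$\lim_{p\to1^+}\operatorname{Cap}_p(\Omega)=P(\Omega^*)=\mathcal H^{n-1}(\partial\Omega^*).$$

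The proof in [FM] uses $p$-capacitary potentials, Green kernel estimates and regularity for the obstacle problem. We need none of these. The main point is to repeat Step 1 with a weight.

*Proof.* We may assume $\Omega\ne\emptyset$. Put $A=P(\Omega^*)>0$ and $p'=p/(p-1)$.

**Lower bound when $\mathrm{Ric}\ge0$.** Let $\Omega\subset B_a$ and $\varepsilon=(b-1)/(2n)$. By Lemma 2 there is $L\ge\max\{1,2a\}$ such that
$$R^{-n\varepsilon}I(R)\left(\frac R{4n}\right)^{n-1}>P(\Omega)\qquad\text{for all }R\ge L.$$
Put $w=\min\{1,(L/r)^\varepsilon\}$ and $P_w(F)=\int w\,d|D\chi_F|$. We claim that
$$P_w(F)\ge A\qquad\text{for every bounded }F\supset\Omega.\tag{3}$$

Since $w$ is continuous and positive, (P1) holds for $P_w$. For $k\ge L$, let $E$ minimise $P_w$ subject to $\Omega\subset E\subset B_k$. Define $\rho$ as in Step 1, and suppose that $\rho>L$. Then $\rho^{-\varepsilon}\le w\le1$ on $\overline{B_\rho}$.

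Repeat the proof of Lemma 1 with $G=E$, $u=\rho-r$ and $\ell=\rho/2$, now integrating (1) against $w$. This gives
$$\rho^{-\varepsilon}P(G_t)\le P_w(G_t)\le2m'(t),$$
and so $|E|\ge I(\rho)\left(\frac{\rho^{1-\varepsilon}}{4n}\right)^n$. Hence
$$P(\Omega)\ge P_w(E)\ge\rho^{-\varepsilon}I(\rho)^{1/n}|E|^{(n-1)/n}\ge\rho^{-n\varepsilon}I(\rho)\left(\frac\rho{4n}\right)^{n-1},$$
a contradiction. So $E\subset B_L$, and $P_w(E)=P(E)\ge A$. As $k$ is arbitrary, (3) follows.

For admissible $f$, the coarea formula and Hölder's inequality give
$$A\le\int_0^1P_w(\{f>t\})\,dt\le\int w|\nabla f|\le\|w\|_{p'}\|\nabla f\|_p.$$
By (B), $V(R)=O(R^n)$, so $K=\int w^{(n+1)/\varepsilon}$ is finite. For $p$ near $1$ we have $\|w\|_{p'}\le K^{1/p'}$, which tends to $1$. Thus $\liminf_{p\to1^+}\operatorname{Cap}_p(\Omega)\ge A$.

**Lower bound under (i).** Here we follow [FM]. By the Federer–Fleming theorem, (i) gives $\|v\|_{n/(n-1)}\le S\|\nabla v\|_1$ for $v\in C^1_c(M)$, with $S=C_{\rm iso}^{-1/n}$.

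Let $f$ be admissible and $1<p<n$. Put $q=p(n-1)/(n-p)$ and $T=\int|\nabla f^q|$. The coarea formula gives $T\ge A$. Since $(q-1)p'=qn/(n-1)$,
$$T\le q\|f^{q-1}\|_{p'}\|\nabla f\|_p\le q(ST)^{1-1/q}\|\nabla f\|_p.$$
So $\operatorname{Cap}_p(\Omega)^{1/p}\ge q^{-1}S^{1/q-1}A^{1/q}$, which tends to $A$ as $p\to1^+$.

**Upper bound.** Let $\Phi_t$ be the flow of a smooth compactly supported vector field that points strictly outward along $\partial\Omega$. For $t>0$, the open set $F=\Phi_t(\Omega^*)$ contains $\overline\Omega$.

Choose $\eta\in C_c^\infty(F;[0,1])$ with $\eta=1$ on $\Omega$, and take $f_j\to\chi_F$ as in (P3). The functions $g_j=\eta+(1-\eta)f_j$ are admissible. So for each $j$,
$$\limsup_{p\to1^+}\operatorname{Cap}_p(\Omega)\le\int|\nabla g_j|\le\int|\nabla f_j|+\int(1-f_j)|\nabla\eta|.$$
As $j\to\infty$, the right side tends to $P(\Phi_t(\Omega^*))$. This tends to $A$ as $t\downarrow0$, because $\Phi_t\to\mathrm{id}$ in $C^1$.

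**The topological boundary.** Let $x\in\partial\Omega^*$. Since $\Omega^*=\operatorname{Int}\Omega^*$ is open, it does not have density one at $x$.

It does not have density zero at $x$ either. If $x\in\overline\Omega$, this holds because $\partial\Omega$ is $C^1$. Otherwise, apply Lemma 1 with $G=\Omega^*$, $u=d(x,\cdot)$ and $\ell<\min\{1,d(x,\Omega)\}$.

So $\partial\Omega^*$ is the essential boundary of $\Omega^*$, that is, the set of points of density neither zero nor one. By Federer's theorem [Mag, Theorem 16.2], its $\mathcal H^{n-1}$ measure is $P(\Omega^*)$. ∎

## 5. The isoperimetric and Willmore constants

Let $\omega_n$ be the volume of the Euclidean unit ball, and let $H$ denote mean curvature. Taking infima over nonempty smooth bounded open sets, put
$$Q=\inf\frac{|\partial D|^n}{|D|^{n-1}},\qquad W=\inf\int_{\partial D}\left|\frac H{n-1}\right|^{n-1}.$$

**Theorem C** ([FM, Theorem 1.3]). *Let $3\le n\le7$, $\mathrm{Ric}\ge0$ and $\theta=\lim_{R\to\infty}V(R)/(\omega_nR^n)>0$. Then*
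$$Q=n^{n-1}W=n^n\omega_n\theta.$$
*A set $D$ attains $Q$ if and only if $M$ is isometric to $\mathbb R^n$ and $D$ is a ball.*

The sharp isoperimetric inequality itself has short proofs in all dimensions, due to Brendle [Br] and to Balogh and Kristály [BK]. I do not claim to simplify those. The gain here is in the link with $W$.

Like [FM], we follow Kleiner [Kl] and estimate the mean curvature of a minimiser. We cut off the volume term instead of imposing a wall. This removes the need for obstacle regularity, smoothing by mean curvature flow, and differentiation of the isoperimetric profile.

This section uses three classical theorems.

- **Interior regularity** ([Mag, Part III]; see [Mo] for the Riemannian setting). Let $n\le7$. If a bounded set $E$ satisfies $P(E)\le P(F)+\Lambda|E\triangle F|$ for all bounded $F$, then it agrees a.e. with an open set with $C^{1,\alpha}$ boundary.
- **Heintze–Karcher** [HK]. If $\mathrm{Ric}\ge0$ and $D$ is smooth and bounded, then
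$$|\{d(\cdot,D)<R\}|\le|D|+\int_{\partial D}\int_0^R\left(1+\frac{t|H|}{n-1}\right)^{n-1}dt.$$
- **Ros** [Ros, Theorem 1]. If moreover $D$ is connected and $H>0$, then $\int_{\partial D}(n-1)/H\ge n|D|$. Equality holds only if $D$ is isometric to a Euclidean ball.

*Proof.* For a.e. $R$, the coarea formula and (B) give $P(B_R)=V'(R)\le nV(R)/R$. By (P3), letting $R\to\infty$ gives $Q\le n^n\omega_n\theta$.

Divide the Heintze–Karcher inequality by $R^n$ and let $R\to\infty$. This gives $W\ge n\omega_n\theta$, the inequality of [AFM], by the argument of Wang [Wa].

It remains to show that $n^{n-1}W\le Q$. Fix a smooth bounded $D$, a number $0<\delta<|D|$, and $\varphi\in C_c^\infty(M)$ with $\chi_D\le\varphi\le1$. Put
$$v(E)=\int_E\varphi-\delta,\qquad J(E)=\frac{P(E)^n}{v(E)^{n-1}}.$$
We minimise $J$ over all bounded sets with $v(E)>0$.

By Theorem A, some strictly outward minimising set $U$ contains $\operatorname{supp}\varphi$. Replacing $E$ by $E\cap U$ preserves $v$, and by (P2) does not increase $P$. So there is a minimising sequence inside $U$. Its perimeters are bounded because $v\le\int\varphi$.

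By (P1), a subsequence converges to a set $E$ with $v(E)\ge0$ and $P(E)^n\le(\inf J)\,v(E)^{n-1}$. Since $|E|\ge\delta$, we have $P(E)>0$. Hence $v(E)>0$, and $E$ is a minimiser.

We have $v(F)\ge v(E)-|E\triangle F|$, so minimality gives
$$P(F)\ge P(E)\left(1-\frac{|E\triangle F|}{v(E)}\right)\qquad\text{for every bounded }F.$$
Thus $\partial E$ is $C^{1,\alpha}$. The first variation of $J$ gives, in the weak sense,
$$\frac H{n-1}=\frac{P(E)}{n\,v(E)}\,\varphi,$$
so $\partial E$ is smooth by elliptic regularity. Since $0\le\varphi\le1$,
$$n^{n-1}W\le J(E)\le J(D)=\frac{|\partial D|^n}{(|D|-\delta)^{n-1}}.$$
Let $\delta\downarrow0$ and take the infimum over $D$. This proves the identities.

Suppose that $D$ attains $Q$. It is connected, because $Q>0$ and $t\mapsto t^{(n-1)/n}$ is strictly subadditive. The first variation gives $H\equiv(n-1)|\partial D|/(n|D|)$, which is the equality case of Ros's theorem. So $D$ is isometric to a Euclidean ball, $Q=n^n\omega_n$, and $\theta=1$. By the equality case of Bishop's theorem, $M$ is isometric to $\mathbb R^n$, and $D$ is a ball in it. The converse is clear. ∎

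## References

[AFM] V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature*, Invent. Math. 222 (2020).

[BK] Z. Balogh, A. Kristály, *Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature*, Math. Ann. 385 (2023).

[BMRSX] L. Benatti, L. Mari, M. Rigoli, A. G. Setti, K. Xu, *Proper solutions of the $1/H$-flow and the Green kernel of the $p$-Laplacian*, arXiv:2512.14591.

[Br] S. Brendle, *Sobolev inequalities in manifolds with nonnegative curvature*, Comm. Pure Appl. Math. 76 (2023).

[CC] J. Cheeger, T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).

[Ch] I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge Univ. Press, 2006.

[CS] T. Coulhon, L. Saloff-Coste, *Isopérimétrie pour les groupes et les variétés*, Rev. Mat. Iberoamericana 9 (1993).

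[FM] M. Fogagnolo, L. Mazzieri, *Minimising hulls, p-capacity and isoperimetric inequality on complete Riemannian manifolds*, J. Funct. Anal. 283 (2022); arXiv:2012.09490.

[HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).

[HK] E. Heintze, H. Karcher, *A general comparison theorem with applications to volume estimates for submanifolds*, Ann. Sci. École Norm. Sup. 11 (1978).

[Kl] B. Kleiner, *An isoperimetric comparison theorem*, Invent. Math. 108 (1992).

[Mag] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge Univ. Press, 2012.

[Mo] F. Morgan, *Regularity of isoperimetric hypersurfaces in Riemannian manifolds*, Trans. Amer. Math. Soc. 355 (2003).

[MRS] L. Mari, M. Rigoli, A. G. Setti, *On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds*, Amer. J. Math. 144 (2022); arXiv:1905.00216.

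[Ros] A. Ros, *Compact hypersurfaces with constant higher order mean curvatures*, Rev. Mat. Iberoamericana 3 (1987).

[SC] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge Univ. Press, 2002.

[Wa] X. Wang, *Remark on an inequality for closed hypersurfaces in complete manifolds with nonnegative Ricci curvature*, arXiv:2101.07660.

[Xu] K. Xu, *Isoperimetry and the properness of weak inverse mean curvature flow*, Calc. Var. Partial Differential Equations 63 (2024), 216; arXiv:2307.00725.
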